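# A short proof that nominal sets are locally monoidal closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayeh, Fu and Selinger proved that every monoidal (closed) structure on the category $\mathbf{Nom}$ of nominal sets induces one on every slice $\mathbf{Nom}/X$, uniquely up to coherent isomorphism. We give a short, self-contained proof. A unique factorization of permutations shows that $\mathbf{Nom}/X$ is canonically equivalent to the category of functors from a groupoid to $\mathbf{Nom}$. The induced structure is then the pointwise one.

## 1. Introduction

**Known results.** The category $\mathbf{Nom}$ of Gabbay and Pitts [4, 7] is a topos, so its slices are cartesian closed. It has other monoidal closed structures, including the separated product (see Schöpp [8] and Clouston [3]) and the non-symmetric substitution tensor of Lenke, Milius and Urbat [6]. Walker [9] constructed the closed structure on slices for the separated product.

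Bayeh, Fu and Selinger [1, §§6–7] proved the general result:

> Every monoidal structure on $\mathbf{Nom}$ induces a monoidal structure on $\mathbf{Nom}/X$, uniquely determined up to coherent isomorphism. If the former is closed, so is the latter.

To my knowledge, theirs is the only previous proof. They regard the fibre over $x$ as a nominal set over the atoms outside $\operatorname{supp}x$, and transport the tensor to it along a chosen bijection of atom sets. To assemble the fibres, they construct comparison isomorphisms between transported tensors and prove composition and renaming laws for them. They then check, by separate diagrams, that tensors, associators, unitors, internal homs and currying are compatible with the permutation action.

**What is new.** We keep their view of the fibres, but replace the assembly by a single equivalence
$$\mathbf{Nom}/X\;\simeq\;[\mathcal G,\mathbf{Nom}],$$
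where $\mathcal G$ is an explicit groupoid. This equivalence does not involve the tensor and is defined without choices. Existence, coherent uniqueness and closedness all follow from it. The proof is in §3 and uses no result of [1]. In §4 we check that it gives the same structure and the same comparison isomorphisms as [1]. Section 5 records some further consequences.

The idea is as follows. An arbitrary tensor can be applied only to equivariant maps, and a permutation does not act equivariantly between fibres. However, it factors uniquely into two parts. One part is equivariant, so it can be tensored. The other already acts on every nominal set, so it need not be tensored.

This factorization is a groupoid form of the known description of stabilizers in nominal sets, which underlies named sets [5] and the representation of orbits in [2]. Using all bijections at once, instead of choosing one for each fibre, is the frame-bundle device from differential geometry.

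## 2. Conventions and statement

### Nominal sets

Let $\mathbb A$ be a countably infinite set. Let $S$ be the group of all its permutations, and $\Pi$ the subgroup of those that move finitely many atoms. For an action of either group, a set $T\subseteq\mathbb A$ *supports* $x$ if every group element fixing $T$ pointwise fixes $x$.

A nominal set is a $\Pi$-set in which every element has a finite support. Morphisms are equivariant maps. We use one basic fact [7, Ch. 2]: every element has a least finite support $\operatorname{supp}x$, and $\operatorname{supp}(\pi x)=\pi(\operatorname{supp}x)$.

As is well known [5], one may replace $\Pi$ by $S$. Here is the argument. Given $\sigma\in S$ and $x$, choose $\pi\in\Pi$ agreeing with $\sigma$ on $\operatorname{supp}x$, and put $\sigma x=\pi x$. Two choices differ by a permutation fixing $\operatorname{supp}x$ pointwise, so this is well defined. If $\pi'$ agrees with $\sigma'$ on $\operatorname{supp}(\pi x)$, then $\pi'\pi$ agrees with $\sigma'\sigma$ on $\operatorname{supp}x$, so this is an action. The formula shows that finite supports and equivariant maps are unchanged. It is also the only finitely supported extension, since $\pi$ can be chosen to agree with $\sigma$ on any given finite set.

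We therefore identify $\mathbf{Nom}$ with the full subcategory of finitely supported objects of $S\text{-}\mathbf{Set}$.

### Frames and fibres

Fix a nominal set $X$. A *frame* is a pair $u=(x,d)$, where $x\in X$ and $d:\mathbb A\to\mathbb A\setminus\operatorname{supp}x$ is a bijection. Every $x$ has a frame. The group $S$ acts on frames by $g(x,d)=(gx,gd)$. Let $\mathcal G$ be the groupoid whose objects are the frames, with an arrow $g:u\to gu$ for each $g\in S$.

For a frame $(x,d)$ and $\sigma\in S$, let $\sigma^d$ be the permutation that is the identity on $\operatorname{supp}x$ and is $d\sigma d^{-1}$ elsewhere. The map $\sigma\mapsto\sigma^d$ is an isomorphism from $S$ onto the pointwise stabilizer of $\operatorname{supp}x$. In particular, $\sigma^dx=x$. For $g\in S$ we have
$$g\,\sigma^d=\sigma^{gd}\,g. \tag{1}$$
Indeed, both sides agree with $g$ on $\operatorname{supp}x$, and both give $gd\sigma$ when precomposed with $d$.

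For an equivariant map $Y\to X$ and a frame $u=(x,d)$, define
$$E_uY=\text{the fibre }Y_x,\text{ with }\sigma\in S\text{ acting as }\sigma^d.$$
By (1), the action of $g$ is an equivariant map $g_Y:E_uY\to E_{gu}Y$, natural in $Y$. Proposition 3 shows that $E_uY$ is nominal when $Y$ is.

### The theorem

The following definition makes the word "induces" precise.

**Definition.** A *lift* of a monoidal structure $(\otimes,I)$ on $\mathbf{Nom}$ is a monoidal structure $(\otimes_X,I_X)$ on $\mathbf{Nom}/X$, together with a strong monoidal structure
$$m^u:E_u(A\otimes_XB)\cong E_uA\otimes E_uB,\qquad m^u_0:E_uI_X\cong I$$
on every $E_u$, such that all the transformations $g:E_u\Rightarrow E_{gu}$ are monoidal.

Thus a lift computes the given tensor in every fibre, compatibly with permutations. As in [1], an *isomorphism* between two monoidal structures on one category is a strong monoidal structure on the identity functor.

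**Theorem 1.** *Let $(\otimes,I)$ be any monoidal structure on $\mathbf{Nom}$, and let $X$ be any nominal set.*

**(a)** *A lift to $\mathbf{Nom}/X$ exists.*

**(b)** *Between any two lifts there is exactly one isomorphism of monoidal structures commuting with all $m^u$ and $m_0^u$. In particular, these isomorphisms are coherent: $\theta_{23}\theta_{12}=\theta_{13}$ for any three lifts.*

**(c)** *If every $-\otimes B$ has a right adjoint $B\multimap-$, then every $-\otimes_XB$ has a right adjoint $B\multimap_X-$, and*
$$E_u(B\multimap_XC)\cong E_uB\multimap E_uC.$$
*The same holds for tensoring on the other side.*

## 3. The proof

Let $\mathcal X$ be the groupoid whose objects are the elements of $X$, with an arrow $\pi:x\to\pi x$ for each $\pi\in S$. Regard $S$ as a groupoid with one object.

**Lemma 2.** *The assignments $(x,d)\mapsto x$ and $(g,\sigma)\mapsto g\sigma^d$, where $g$ has source $(x,d)$, define an equivalence $\Phi:\mathcal G\times S\to\mathcal X$.*

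*Proof.* Identities are preserved, and (1) gives
$$(h\tau^{gd})(g\sigma^d)=hg\,(\tau\sigma)^d.$$
So $\Phi$ is a functor. It is surjective on objects.

Let $(x,d)$ and $(x',d')$ be frames, and let $\pi x=x'$. We must show that $\pi=g\sigma^d$ for exactly one pair $(g,\sigma)$ with $gx=x'$ and $gd=d'$. Any such pair satisfies
$$\pi d=d'\sigma. \tag{2}$$
Since $\pi d$ and $d'$ are both bijections from $\mathbb A$ onto $\mathbb A\setminus\operatorname{supp}x'$, exactly one $\sigma\in S$ satisfies (2). This forces $g=\pi(\sigma^d)^{-1}$, which does satisfy $gx=x'$ and $gd=\pi d\sigma^{-1}=d'$. ∎

**Proposition 3.** *The functor $E:\mathbf{Nom}/X\to[\mathcal G,\mathbf{Nom}]$ given by $(EY)(u)=E_uY$ and $(EY)(g)=g_Y$ is well defined and is an equivalence.*

*Proof.* First ignore supports. The stated formulas describe the composite of equivalences
$$S\text{-}\mathbf{Set}/X\;\simeq\;[\mathcal X,\mathbf{Set}]\;\xrightarrow{\;-\circ\Phi\;}\;[\mathcal G\times S,\mathbf{Set}]\;\cong\;[\mathcal G,S\text{-}\mathbf{Set}].$$
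The first takes fibres, with inverse given by disjoint union. The last is currying.

Now let $u=(x,d)$ and $y\in Y_x$.

- If $T$ supports $y$ in $Y$, then $d^{-1}(T)$ supports $y$ in $E_uY$. Indeed, if $\sigma$ fixes $d^{-1}(T)$ pointwise, then $\sigma^d$ fixes $T$ pointwise.
- If $U$ supports $y$ in $E_uY$, then $\operatorname{supp}x\cup d(U)$ supports $y$ in $Y$. Indeed, a permutation fixing this set pointwise is $\sigma^d$ for some $\sigma$ fixing $U$ pointwise.

Hence $Y$ is nominal if and only if every $E_uY$ is nominal, and the equivalence restricts as claimed. ∎

**Proof of Theorem 1.** Give $[\mathcal G,\mathbf{Nom}]$ the pointwise monoidal structure:
$$(F\otimes G)(u)=Fu\otimes Gu,\qquad (F\otimes G)(g)=Fg\otimes Gg.$$
Its unit is constant at $I$, and its associators and unitors are componentwise those of $\mathbf{Nom}$. The condition that each $g:E_u\Rightarrow E_{gu}$ be monoidal says that $m^u$ and $m_0^u$ are natural in $u$. So a lift is exactly a monoidal structure on $\mathbf{Nom}/X$ together with a strong monoidal structure $(m,m_0)$ on the equivalence $E$.

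**(a)** Transport the structure along $E$. Explicitly, take a quasi-inverse $K$, put
$$A\otimes_XB=K(EA\otimes EB),\qquad I_X=KI,$$
and let $m,m_0$ be given by $EK\cong\mathrm{id}$. Since $E$ is fully faithful, there are unique associators and unitors whose images correspond under $m,m_0$ to the pointwise ones. They are natural and satisfy the monoidal axioms because $E$ is faithful.

**(b)** Given a second lift, marked with primes, the required conditions are
$$m'\circ E\theta=m,\qquad m_0'\circ E\theta_0=m_0.$$
Since $E$ is fully faithful, these define unique isomorphisms $\theta:A\otimes_XB\to A\otimes'_XB$ and $\theta_0:I_X\to I_X'$. After we apply $E$ and identify along $m,m_0,m',m'_0$, both structures become the pointwise one, and $\theta,\theta_0$ become identities. By faithfulness, they are natural and respect associators and unitors. Uniqueness gives $\theta_{23}\theta_{12}=\theta_{13}$.

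**(c)** Since $E$ is a monoidal equivalence, it suffices to work in $[\mathcal G,\mathbf{Nom}]$. The arrows of $\mathcal G$ are invertible, so, as for group representations, we can define
$$(G\multimap H)(u)=Gu\multimap Hu,\qquad (G\multimap H)(g)=(Gg)^{-1}\multimap Hg.$$
Consider any family of maps $f_u:Fu\otimes Gu\to Hu$, with transposes $\tilde f_u:Fu\to(Gu\multimap Hu)$. Naturality of $f$ at $g:u\to v$ can be written
$$f_v\circ(Fg\otimes1)=Hg\circ f_u\circ(1\otimes(Gg)^{-1}).$$
The transpose of this equation is
$$\tilde f_v\circ Fg=((Gg)^{-1}\multimap Hg)\circ\tilde f_u,$$
which is naturality of $\tilde f$ at $g$. Thus componentwise transposition is a bijection
$$\operatorname{Nat}(F\otimes G,H)\cong\operatorname{Nat}(F,G\multimap H).$$
It is natural in $F$ and $H$ because it is so componentwise. For the other side, apply the same argument to the reversed tensor. ∎

## 4. Agreement with the construction of Bayeh, Fu and Selinger

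The proof is complete. This section only identifies its output with the structure in [1], by unwinding the definitions given there.

**An explicit lift.** As in [1, §6.4], choose arbitrary frames $u_x=(x,\delta_x)$, one for each $x$. By Lemma 2, each $\pi:x\to x'$ is uniquely $g\sigma^{\delta_x}$ with $g:u_x\to u_{x'}$. The assignments $x\mapsto u_x$ and $\pi\mapsto(g,\sigma)$ form a quasi-inverse of $\Phi$. The corresponding quasi-inverse of $E$ is
$$KF=\coprod_{x\in X}F(u_x),\qquad \pi\cdot c=F(g)(\sigma c)\quad\text{for }c\in F(u_x),$$
and $EKF\cong F$ is the identity at the chosen frames.

With this $K$, the fibre of $A\otimes_XB$ over $x$ is $E_{u_x}A\otimes E_{u_x}B$, and that of $I_X$ is $I$. Tensors of morphisms, associators and unitors are computed fibrewise. The actions on $A\otimes_XB$ and $I_X$ are
$$\pi\cdot c=(g_A\otimes g_B)(\sigma c),\qquad \pi\cdot i=\sigma i. \tag{3}$$
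The fibrewise data are those of [1], so only the actions need comparing.

**The actions in [1].** For a bijection $\gamma$ of atom sets, let $\hat\gamma P$ be the nominal set $P$ with $\rho$ acting as $\gamma^{-1}\rho\gamma$. Let $\otimes_\gamma$ be the transport of $\otimes$ along $\hat\gamma$. For bijections $\gamma_1,\gamma_2$ from $\mathbb A$ to the same atom set, put $\kappa=\gamma_2\gamma_1^{-1}$. The comparison $\eta:P\otimes_{\gamma_1}Q\to P\otimes_{\gamma_2}Q$ of [1, §6.2] is determined by
$$\eta\circ\kappa_{P\otimes_{\gamma_1}Q}=\kappa_P\otimes_{\gamma_2}\kappa_Q, \tag{4}$$
where $\kappa_P:\hat\kappa P\to P$ is the action of $\kappa$. For units, the equation is $\eta^0\circ\kappa=\mathrm{id}$.

In [1, §6.4], $\pi$ acts on the tensor by $\varphi=(\pi_A\otimes_{\gamma_2}\pi_B)\circ\eta$ and on the unit by $\eta^0$, where
$$\gamma_1=\pi\delta_x,\qquad\gamma_2=\delta_{x'},\qquad P=\hat\pi A_x,\qquad Q=\hat\pi B_x.$$
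By (2), the $\kappa$ on the left of (4) acts on $E_{u_x}A\otimes E_{u_x}B$ as $\gamma_1^{-1}\kappa\gamma_1=\sigma^{-1}$. Those on the right act on $A_x$ and $B_x$ as $\pi^{-1}\kappa\pi=(\sigma^{\delta_x})^{-1}$. Since $\pi(\sigma^{\delta_x})^{-1}=g$, equation (4) gives
$$\varphi\circ\sigma^{-1}=g_A\otimes g_B.$$
Likewise $\eta^0\circ\sigma^{-1}=\mathrm{id}$. These are the formulas (3). Thus, for every choice of the $\delta_x$, the monoidal structure of [1] is a lift. Its internal homs agree with ours by uniqueness of adjoints.

**The comparison isomorphisms.** Let $u'_x=(x,\delta'_x)$ be a second choice. Extend $\kappa=\delta'_x\delta_x^{-1}$ by the identity on $\operatorname{supp}x$, so that it is an arrow $u_x\to u'_x$. Over $x$, the isomorphism $\theta$ of Theorem 1(b) is $m^{u'_x}$, while $m^{u_x}=\mathrm{id}$. Naturality of $m$ at $\kappa$ therefore reads
$$\theta\circ\kappa_{A\otimes_XB}=\kappa_A\otimes\kappa_B.$$
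This is (4) for $\gamma_1=\delta_x$ and $\gamma_2=\delta'_x$. Likewise, naturality of $m_0$ gives $\theta_0\circ\kappa=\mathrm{id}$. So $\theta$ and $\theta_0$ are, fibre by fibre, the comparison isomorphisms of [1].

## 5. Further consequences

**The shape of a slice.** By Lemma 2, the components of $\mathcal G$ correspond to the orbits of $X$. An automorphism of $(x,d)$ is a permutation that fixes $x$ and is the identity outside $\operatorname{supp}x$. These permutations form a finite group $G_x$. Taking one $x$ from each orbit, Proposition 3 gives
$$\mathbf{Nom}/X\simeq\prod_x\,[G_x,\mathbf{Nom}].$$

**Other structures.** The authors of [1, §8] expect their result to extend to other structures given by functors, natural transformations and equations. Proposition 3 supplies this extension. The 2-functor $[\mathcal G,-]$ preserves products. It therefore lifts all functors $\mathbf{Nom}^n\to\mathbf{Nom}$ and all natural transformations between their composites, and it preserves equations between these transformations. In particular, braidings, symmetries, monads and adjunctions between endofunctors lift to every slice. Contravariant arguments are handled by inverting $g$, as in the proof of Theorem 1(c).

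**The separated product.** The two support statements in Proposition 3 show that the least support of $y$ in $E_{(x,d)}Y$ is $d^{-1}(\operatorname{supp}y)$. Also $\operatorname{supp}x\subseteq\operatorname{supp}y$, because $Y\to X$ is equivariant. Hence the separated product
$$P*Q=\{(p,q)\in P\times Q:\operatorname{supp}p\cap\operatorname{supp}q=\varnothing\}$$
lifts to
$$(A*_XB)_x=\{(a,b)\in A_x\times B_x:\operatorname{supp}a\cap\operatorname{supp}b=\operatorname{supp}x\},$$
with the diagonal action. This is the separated pullback of [9], and Theorem 1(c) recovers its closedness from that of $*$.
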